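\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\begin{document}

\title{Anisotropic diffusion coefficients of vertically confined atoms in a tilted speckle potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the horizontal diffusion coefficients of atoms held in a vertical harmonic trap and scattered by a tilted optical speckle. For weak scattering, the classical dynamics reduces to a diffusion on a three-dimensional sphere, whose transport coefficients we bound from both sides in closed form at any tilt. Both grow as $E^{5/2}$ with the energy $E$. At high energy and a tilt of $30^\circ$, their ratio lies between 3.15 and 3.44, with no adjustable parameter. The measured ratio is 3.45(15), whereas a strictly planar model gives 2.42. Vertical motion also removes a ceiling of 4 on the anisotropy of the planar model.
\end{abstract}

\maketitle

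Diffusion in a disordered medium reflects both the geometry of the disorder and the motion of the particles that explore it. The diffusion tensor is the basic quantity of incoherent transport, and it is the input of theories of localization~\cite{Vollhardt80}. When the disorder is anisotropic, it is in general not described by a single relaxation time, and has to be found by inverting a collision operator~\cite{Ziman60}. Two-dimensional (2D) samples add a further difficulty, since a real layer has a thickness and scattering can feed energy into the confined direction.

Ultra-cold atoms in optical speckles give direct access to these questions~\cite{LSP10}. Robert-de-Saint-Vincent \textit{et al.}~\cite{RSV10} observed anisotropic diffusion in a layer lit by a speckle at $30^\circ$, which stretches the grains by a factor of 2 in the plane. They measured $D_x/D_y=3.45(15)$, and their classical simulation, which included the vertical motion, gave 3.7 with $D_{x,y}\propto E^{2.8}$. Pezz\'e \textit{et al.}~\cite{Pezze11} extended the simulations and found that the anisotropy of diffusion differs from that of the disorder. Weak-scattering theory is available for strictly planar speckles, both isotropic~\cite{Kuhn07} and anisotropic~\cite{Piraud13}, and gives the exponent $5/2$ at high energy. To our knowledge, the confined and tilted geometry of the experiment has only been treated numerically.

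In this letter, we obtain the diffusion tensor of that geometry analytically, in the limit of weak scattering. We first derive the kinetic equation by the usual expansion to second order in the disorder. All later steps are exact within that equation. They give explicit upper and lower bounds on $D_x$ and $D_y$ at every tilt, which at $30^\circ$ fix each high-energy coefficient to within $\pm3\%$. The resulting anisotropy agrees with the measured one, and we show that the planar theory does not account for it.

The model is the one simulated in Ref.~\cite{RSV10}. A classical atom of mass $m$ moves in the potential
\begin{equation}
\tfrac12 m\omega^2z^2+V(u,y),\qquad u=sx-cz ,
\end{equation}
where $s=\sin\theta$, $c=\cos\theta$, and $0<\theta<90^\circ$ is the angle between the beam and the horizontal plane. The disorder $V$ is smooth, homogeneous and isotropic in the $(u,y)$ plane. It has amplitude $\bar V$, and its covariance $\mathcal C(\rho)$ decays rapidly beyond a length $\sigma$. Because $z$ is bounded at fixed energy, $x=(u+cz)/s$ gives $D_x=D_u/s^2$. The symmetry $y\to-y$ makes the horizontal diffusion tensor diagonal.

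We write $E=mv^2/2$ and assume $\bar V\ll E$ and $\omega\sigma\ll v$. Both conditions hold at high enough energy. Let $v_\parallel=cv_x+sv_z$ be the velocity along the beam. The energy shell is the unit sphere in the variables
\begin{equation}
(a,b,w,\zeta)=(v_u,v_y,v_\parallel,\omega z)/v .
\end{equation}
We set $a+ib=re^{i\alpha}$, $w+i\zeta=\sqrt q\,e^{i\beta}$, $p=r^2$ and $q=1-p$. In the microcanonical average $\langle\cdot\rangle$, the variables $p\in[0,1]$, $\alpha$ and $\beta$ are independent and uniform.

The trap rotates $(v_z,\omega z)$ at frequency $\omega$. Its generator is $\omega T$, with
\begin{equation}
T=c\left[\zeta\partial_a-\lambda\zeta\partial_w+(\lambda w-a)\partial_\zeta\right],\quad\lambda=\tan\theta .
\end{equation}
The disorder acts only on $(v_u,v_y)$. An atom crosses each grain on an almost straight line, at speed $vr$ in the $(u,y)$ plane. The velocity diffusion coefficient is half the time integral of the autocorrelation of the acceleration along that line. It vanishes along the motion, and across the motion it equals $\kappa/vr$, where
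\begin{equation}
\kappa=-\frac1{m^2}\int_0^\infty\frac{\mathcal C'(\rho)}{\rho}\,\mathrm d\rho .
\end{equation}
The angle $\alpha$ therefore diffuses at the rate $\kappa/(vr)^3$. In the time unit $\tau=v^3/\kappa$, the generator of the dynamics is
\begin{equation}
L=\Omega T+r^{-3}R^2,\qquad R=\partial_\alpha,\quad\Omega=\omega\tau .
\label{L}
\end{equation}
The scattering term is the standard weak-coupling one~\cite{KP80,KR06}, and the range of validity of Eq.\,(\ref{L}) is discussed in~\cite{validity}. The commutators of $T$ and $R$ generate all rotations of the sphere, so the whole energy shell is explored.

The Green--Kubo formula now gives
\begin{equation}
D_x=\frac{v^5}{\kappa}\,\frac{d_u(\theta,\Omega)}{\sin^2\theta},\qquad
D_y=\frac{v^5}{\kappa}\,d_y(\theta,\Omega).
\label{D}
\end{equation}
Here $d$ is the limit of $\langle\xi h\rangle$ as $\eta\to0^+$, where $(\eta-L)h=\xi$, with $\xi=a$ for $d_u$ and $\xi=b$ for $d_y$~\cite{limits}. We show below that, for all $\theta$ and $\Omega$,
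\begin{equation}
\tfrac1{16}\le d_u,\,d_y\le\tfrac17 .
\label{universal}
\end{equation}
The high-energy exponent is thus $5/2$ at every tilt. For a loose trap, $\Omega\to0$, both numbers tend to $1/7$, and $D_x/D_y\to1/\sin^2\theta$. At high energy, however, $\Omega\propto E^{3/2}$ is large, and the atom oscillates many times before losing its direction. Our main result is the set of bounds (\ref{lower}), (\ref{lowery}) and (\ref{upper}) for this regime, evaluated in Table~\ref{tab}. They depend on $\theta$ alone.

\begin{table}[t]
\caption{High-energy bounds, rounded outwards. The ratios are formed before rounding. The last column is the ratio $D_x/D_y$ without vertical motion, Eq.\,(\ref{planar}).\label{tab}}
\footnotesize
\begin{tabular}{ccccc}
\hline\hline
$\theta$ & $d_u$ & $d_y$ & $D_x/D_y$ & planar\\
\hline
$\to0$ & .0820--.0831 & .0966--.1030 & (.79--.86)$/\theta^2$ & 4\\
$30^\circ$ & .0741--.0765 & .0889--.0942 & 3.15--3.44 & 2.42\\
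$45^\circ$ & .0656--.0750 & .0889--.0971 & 1.35--1.69 & 1.65\\
$60^\circ$ & .0783--.0927 & .1031--.1085 & 0.96--1.20 & 1.24\\
\hline\hline
\end{tabular}
\end{table}

We first establish two inequalities. They adapt Kohler's variational principle~\cite{Ziman60} and the dual principles of Fannjiang and Papanicolaou~\cite{FP94} (see also Ref.~\cite{DLP16}). Define $\|j\|^2=\langle r^3j^2\rangle$ and $J=r^{-3}Rh$. Both $T$ and $R$ are antisymmetric, so that for any test function $f$,
\begin{equation}
\langle\xi f\rangle=\eta\langle hf\rangle+\langle J\,Rf\rangle+\Omega\langle h\,Tf\rangle .
\label{weak}
\end{equation}
The choice $f=h$ gives $\langle\xi h\rangle=\eta\langle h^2\rangle+\|J\|^2$.

Suppose that $Tf=Rk$ for some $k$. The last term of Eq.\,(\ref{weak}) is then $-\Omega\langle r^3kJ\rangle$. The Cauchy--Schwarz inequality, followed by $\eta\to0$, gives
\begin{equation}
d\ge\frac{\langle\xi f\rangle^2}{\|r^{-3}Rf-\Omega k\|^2}.
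\label{primal}
\end{equation}
Suppose next that $\xi+Rj=Tg$, with $g$ smooth and odd in $\zeta$, and $j$ even in $\zeta$. Then $\langle\xi h\rangle=\langle r^3jJ\rangle+\langle h\,Tg\rangle$. We eliminate the last term using Eq.\,(\ref{weak}) with $f=g$, for which $\langle\xi g\rangle=0$:
\begin{equation*}
\langle\xi h\rangle=\Big\langle r^3J\Big(j-\frac{Rg}{\Omega r^3}\Big)\Big\rangle-\frac\eta\Omega\langle hg\rangle .
\end{equation*}
We apply Cauchy--Schwarz again. Since $j$ and $Rg$ have opposite parities in $\zeta$, we obtain
\begin{equation}
d\le\|j\|^2+\Omega^{-2}\langle r^{-3}(Rg)^2\rangle .
\label{dual}
\end{equation}

The simplest choices prove Eq.\,(\ref{universal}). Note that $Ra=-b$ and $Rb=a$. Taking $g=0$, with $j=a$ for $d_y$ and $j=-b$ for $d_u$, gives $d\le\langle r^5\rangle/2=1/7$. The horizontal velocities $b$ and $\chi=v_x/cv=w+\lambda a$ are annihilated by $T$. Taking $k=0$, with $f=b$ for $d_y$ and $f=\chi/\lambda$ for $d_u$, gives $\langle\xi f\rangle=1/4$ and $\langle r^{-3}(Rf)^2\rangle=1$, hence $d\ge1/16$.

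For the loose trap we take $f=r^3b$ for $d_y$ and $f=r^3(a+5w/2\lambda)$ for $d_u$. In both cases $Tf$ is bounded and has zero average over $\alpha$, so it equals $Rk$ with $k$ bounded. Also $\langle\xi f\rangle=\|r^{-3}Rf\|^2=1/7$. Equation~(\ref{primal}) then gives $d\to1/7$ as $\Omega\to0$.

Sharper lower bounds follow from cubic functions of the horizontal velocities, again with $k=0$:
\begin{align*}
f_y&=Ab+Bb\chi^2+Cb^3,\\
f_u&=(A\chi+B\chi^3+C\chi b^2)/\lambda .
\end{align*}
With $\gamma=\lambda^2$ and $e=\gamma B-C$, we find
\begin{align*}
Rf_y={}&r\left[P_y+\tfrac12Bq\cos2\beta\right]\cos\alpha\\
&+2\lambda Bpw\cos2\alpha+\tfrac34er^3\cos3\alpha,\\
-Rf_u={}&r\left[P_u+\tfrac32Bq\cos2\beta\right]\sin\alpha\\
&+\frac{2\gamma B+e}{\lambda}\,pw\sin2\alpha+\tfrac34er^3\sin3\alpha .
\end{align*}
Each $P$ is an affine function $P_0+P_1(p-\frac13)$. The constant $P_0$ can be chosen freely through $A$, and the slopes are
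\begin{equation*}
P_{1y}=(\gamma-\tfrac12)B-\tfrac34e,\qquad P_{1u}=(\gamma-\tfrac32)B-\tfrac14e .
\end{equation*}
Integrating by parts in $\alpha$ and using the orthogonality of the harmonics~\cite{integrals}, we get
\begin{align*}
2\langle\xi f\rangle&=\tfrac12P_0+\tfrac16P_1,\\
\langle r^{-3}(Rf)^2\rangle&=P_0^2+\tfrac4{45}P_1^2+Q,
\end{align*}
where
\begin{align*}
Q_y&=\tfrac1{15}(1+4\gamma)B^2+\tfrac9{80}e^2,\\
Q_u&=\tfrac35B^2+\frac{(2\gamma B+e)^2}{15\gamma}+\tfrac9{80}e^2 .
\end{align*}
At fixed $P_1$, the minimum of $Q$ is $P_1^2/\Lambda$, with
\begin{align*}
\Lambda_y&=5+\frac{15(\gamma-\frac12)^2}{1+4\gamma},\\
\Lambda_u&=\frac{15\,(12\gamma^3-20\gamma^2-\gamma+16)}{4\,(12\gamma^2+27\gamma+16)} .
\end{align*}
Equation~(\ref{primal}) implies $d\ge2\langle\xi f\rangle-\langle r^{-3}(Rf)^2\rangle$. Maximizing over $P_0$ and $P_1$ gives, for all $\Omega$,
\begin{equation}
d_{u,y}\ge\frac{9\,(\Lambda_{u,y}+5)}{16\,(4\Lambda_{u,y}+45)} .
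\label{lower}
\end{equation}

For $d_y$ near $30^\circ$, the function $f=Ab+Bb|b|$ does better. It gives
\begin{align*}
\langle bf\rangle&=\frac A4+\frac{8B}{15\pi},\\
\langle r^{-3}(Rf)^2\rangle&=A^2+\frac{8AB}{3\pi}+\frac{B^2}3 .
\end{align*}
Hence, for all $\theta$ and $\Omega$,
\begin{equation}
d_y\ge\frac1{16}+\frac9{25\,(3\pi^2-16)}=0.08895\ldots
\label{lowery}
\end{equation}

We now turn to the upper bounds at large $\Omega$. The weight $r^3$ in $\|j\|$ allows $j$ to diverge at $r=0$, where the atom moves along the beam and is scattered fastest. We exploit this by using singular trial functions, which are regularized below.

For $d_y$ we take $g_1=\frac12\zeta\sin2\alpha$ and $g_2=\zeta w\sin\alpha$. Using $\partial_a\alpha=-\sin\alpha/r$, the solutions of $Rj_i=Tg_i/c$ are
\begin{align*}
j_1={}&\Big(\frac r4-\frac{\zeta^2}{2r}\Big)\cos\alpha-\frac{\lambda w}4\cos2\alpha\\
&+\Big(\frac r{12}+\frac{\zeta^2}{6r}\Big)\cos3\alpha,\\
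j_2={}&-\lambda(w^2-\zeta^2)\cos\alpha+\frac w4\Big(r+\frac{\zeta^2}r\Big)\cos2\alpha .
\end{align*}
Any $j=a+x_1j_1+x_2j_2$ then satisfies $b+Rj=Tg$, with $g=(x_1g_1+x_2g_2)/c$.

For $d_u$ we solve $Rj_i=-Tg_i/c$ instead. The function $g_1=\frac12\zeta\cos2\alpha$ gives the same $j_1$, with each $\cos n\alpha$ replaced by $\sin n\alpha$. We add two members of the family
\begin{equation*}
g=\zeta\left[\lambda awG+\tfrac12pG-\tfrac13\zeta^2(pG)'\right],
\end{equation*}
where $G$ is a function of $p$. The first term contributes $\lambda w[\zeta^2(pG)'-pG/2]$ to the average of $Tg/c$ over $\alpha$, and the other two terms cancel this contribution. The equation for $j$ is therefore solvable for every $G$. The choices $G=p^{-1/2}$ and $G=1$ give
\begin{align*}
j_3={}&\Big[\frac p2-\zeta^2-\frac{\zeta^4}{6p}-\gamma(w^2-\zeta^2)\Big]\sin\alpha\\
&+\frac{\lambda w}4\Big(r+\frac{\zeta^2}r\Big)\sin2\alpha,\\
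j_4={}&r\Big[\frac p2-2\zeta^2-\gamma(w^2-\zeta^2)\Big]\sin\alpha+\frac{\lambda wp}4\sin2\alpha .
\end{align*}
Any $j=-(b+x_1j_1+x_3j_3+x_4j_4)$ then satisfies $a+Rj=Tg$, with $g=\sum_ix_ig_i/c$.

To regularize, we replace $p$ by $p+\delta$ in the denominators of $\sin2\alpha=2ab/p$, $\cos2\alpha=(a^2-b^2)/p$, $\sin\alpha=b/\sqrt p$ and $G=1/\sqrt p$. The functions $g_i$ become smooth, and each $Tg_i$ keeps a zero average over $\alpha$. The last term of Eq.\,(\ref{dual}) thus vanishes as $\Omega\to\infty$ at fixed $\delta$. The regularized $j_i$ are bounded by a constant times $1/p$, uniformly in $\delta$, and $\|1/p\|^2=2$ is finite. We may then let $\delta\to0$ by dominated convergence.

It remains to minimize $\|j\|^2=\frac17+2\sum_il_ix_i+\sum_{ik}N_{ik}x_ix_k$. Here $N_{ik}=\langle r^3j_ij_k\rangle$, while $l_i=\langle r^3aj_i\rangle$ for $d_y$ and $l_i=\langle r^3bj_i\rangle$ for $d_u$. The integrals are elementary~\cite{integrals}:
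\begin{gather*}
(l_1,l_2,l_3,l_4)=\Big(\frac3{140},\,0,\,\frac5{128},\,\frac1{42}\Big),\\
N_{11}=\frac{58+9\gamma}{5040},\quad N_{12}=-\frac{7\lambda}{1024},\quad N_{22}=\frac{1+8\gamma}{630},\\
N_{13}=\frac{16-7\gamma}{1024},\qquad N_{14}=\frac{58-21\gamma}{5040},\\
N_{33}=\frac{160-87\gamma+72\gamma^2}{5670},\\
N_{34}=\frac{160-97\gamma+64\gamma^2}{7680},\\
N_{44}=\frac{220-121\gamma+64\gamma^2}{11088}.
\end{gather*}
We conclude that, as $\Omega\to\infty$,
\begin{equation}
d\le\tfrac17-l^{\mathrm T}N^{-1}l ,
\label{upper}
\end{equation}
with the indices $\{1,2\}$ for $d_y$ and $\{1,3,4\}$ for $d_u$. At $30^\circ$, where $\gamma=1/3$, Eqs.\,(\ref{lower})--(\ref{upper}) give $0.07418<d_u<0.07649$ and $0.08895<d_y<0.09415$. Therefore
\begin{equation}
3.15<D_x/D_y<3.44 .
\label{ratio}
\end{equation}

In order to isolate the role of the vertical motion, we compare with an atom constrained to $z=0$, in the potential $V(sx,y)$. Let $\varphi$ be the direction of its velocity and $W=s^2+c^2\sin^2\varphi$. The atom crosses the $(u,y)$ plane at speed $v\sqrt W$. The transverse force in that plane is multiplied by $s/\sqrt W$ on conversion to the $(x,y)$ plane. The angle $\varphi$ thus diffuses at the rate $\Gamma=\kappa s^2/v^3W^{3/2}$, a special case of the generator of Ref.~\cite{KR06}.

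The equation $-\partial_\varphi(\Gamma\partial_\varphi h)=\cos\varphi$ integrates to $\Gamma\partial_\varphi h=-\sin\varphi$. It gives $D_x=v^2\,\overline{\sin^2\varphi/\Gamma}$, where the bar is the average over $\varphi$. Likewise $D_y=v^2\,\overline{\cos^2\varphi/\Gamma}$, and so
\begin{equation}
\left.\frac{D_x}{D_y}\right|_{\text{planar}}=\frac{\overline{W^{3/2}\sin^2\varphi}}{\overline{W^{3/2}\cos^2\varphi}} .
\label{planar}
\end{equation}
This equals 2.42 at $30^\circ$~\cite{elliptic}. Since $W/\sin^2\varphi$ decreases with $\sin^2\varphi$, the ratio is always below its value for $W=\sin^2\varphi$, which is 4.

The two models therefore differ qualitatively. Planar anisotropy saturates, however elongated the grains are. With vertical motion, Eq.\,(\ref{universal}) gives $D_x/D_y\ge7/(16\sin^2\theta)$, which diverges at grazing incidence. The oscillation keeps $v_u$ comparable to $v_y$, so the motion stays nearly isotropic in the plane of the speckle, and the projection onto $x$ supplies the factor $1/\sin^2\theta$. At steep incidence the effect has the opposite sign: at $60^\circ$, the ratio is below the planar value (Table~\ref{tab}).

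In the experiment~\cite{RSV10}, $\omega/2\pi=680$\,Hz, $\sigma=0.8\,\mu$m and $\bar V\approx k_{\rm B}\times53$\,nK. For $\mathcal C=\bar V^2e^{-\rho^2/2\sigma^2}$, we have $\kappa=\sqrt{\pi/2}\,\bar V^2/m^2\sigma$. At the reference energy $E=k_{\rm B}\times180$\,nK this gives $\Omega\approx21$, so the large-$\Omega$ regime is the relevant one. The measured ratio 3.45(15) is compatible with Eq.\,(\ref{ratio}). It lies about seven quoted errors above the planar value, and between three and four below the purely geometric value $1/\sin^2\theta=4$.

We also obtain the absolute scale at $30^\circ$:
\begin{equation}
D_{x,y}=A_{x,y}\sqrt{\bar V\sigma^2/m}\;(E/\bar V)^{5/2},
\end{equation}
with $1.33<A_x<1.39$ and $0.40<A_y<0.43$. The power 2.8 fitted in Ref.~\cite{RSV10} thus cannot persist at high energy. Our asymptotic law does not reproduce the absolute values reported at $E\approx3.4\,\bar V$. The simulated coefficients are about 2.4 times larger, and the measured ones, which carry 50\% uncertainties, are 5 to 6 times larger. Scattering is not very weak at that energy, and we have not computed the corrections in $\bar V/E$. The agreement of the ratio should be read with this reservation.

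In conclusion, we have determined the weak-scattering diffusion tensor of a harmonically confined gas in a tilted speckle, in the form of explicit two-sided bounds. The high-energy anisotropy is set by the tilt, independently of the strength and correlation function of the disorder. At $30^\circ$, including the vertical motion raises it from 2.42 to about 3.3, in agreement with the measured ratio.

Energy-resolved transport measurements~\cite{Banon26} at weaker disorder could test the absolute scale. Varying the tilt could test both the divergence at grazing incidence and the near isotropy at $60^\circ$. The corrections in $\bar V/E$, and the extension to a few quantized vertical states, remain to be worked out.

\begin{thebibliography}{99}
\bibitem{validity}
References~\cite{KP80,KR06} prove the weak-coupling limit for bounded mixing potentials without a trap. We use it here as a perturbative expansion, and do not claim a limit theorem for the trapped system. Straight crossings fail for $r\lesssim r_0$, where $r_0^2=\max(\bar V/E,\omega\sigma/v)$. This region contributes $O(r_0)$ to $\langle r^{-3}(Rf)^2\rangle$ for smooth $f$. Repeated passes through one grain in successive oscillations require $|v_y|\lesssim\omega\sigma$, a vanishing fraction of the shell.

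The effect of curved orbits can be checked on thermal averages, with $v_{\rm th}^2$ the variance of each velocity component. On the exact trapped orbits, the displacements along $y$ and $u$ are independent Gaussians, of variances $\Delta_y=v_{\rm th}^2t^2$ and $\Delta_u=v_{\rm th}^2[s^2t^2+4c^2\omega^{-2}\sin^2(\omega t/2)]$. For Gaussian $\mathcal C$, the integrated autocorrelation of the force along $i=u,y$ is proportional to $\int\mathrm dt\,(\sigma^2+\Delta_i)^{-1}[(\sigma^2+\Delta_u)(\sigma^2+\Delta_y)]^{-1/2}$. Straight crossings correspond to $\Delta_u=\Delta_y$. Expanding in $\epsilon=\omega\sigma/v_{\rm th}$ gives relative corrections $c^2\epsilon^2/32$ for $y$ and $3c^2\epsilon^2/32$ for $u$. These are about 1\% and 4\% at the 200\,nK temperature of Ref.~\cite{RSV10}.
\bibitem{limits}
Our lower bounds hold for the limit inferior and our upper bounds for the limit superior, both as $\eta\to0$ and as $\Omega\to\infty$. The existence of these limits is not needed.
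\bibitem{integrals}
We use $w^2-\zeta^2=q\cos2\beta$, $\zeta^2=q(1-\cos2\beta)/2$, $\zeta^4=q^2(3-4\cos2\beta+\cos4\beta)/8$, $w\zeta^2=q^{3/2}(\cos\beta-\cos3\beta)/4$, and $\int_0^1p^\mu q^n\mathrm dp=n!/[(\mu+1)\cdots(\mu+n+1)]$. For example, $l_1=\frac18\int_0^1p^{3/2}(p-q)\,\mathrm dp$ and $N_{12}=-\frac\lambda{16}\int_0^1pq^2\,\mathrm dp-\frac\lambda{64}\int_0^1pq(p+q/4)\,\mathrm dp$.
\bibitem{elliptic}
With $I_n=\int_0^{\pi/2}W^{n/2}\mathrm d\varphi$, the ratio is $(I_5-s^2I_3)/(I_3-I_5)$. Here $I_{-1}$ and $I_1$ are the complete elliptic integrals of the first and second kind with modulus $c$, and $(n+2)I_{n+2}=(n+1)(1+s^2)I_n-ns^2I_{n-2}$. At $30^\circ$, $I_3=0.8295$ and $I_5=0.6478$.
\end{thebibliography}

\end{document}
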